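\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{comment}[theorem]{Comment}

\def\bbQ{{\mathbb Q}}
\def\bbR{{\mathbb R}}
\def\bbC{{\mathbb C}}
\def\calA{{\mathcal A}^{sw}}
\def\calP{{\mathcal P}}
\def\fraka{{\mathfrak a}}
\def\frakg{{\mathfrak g}}
\def\lie{\mathfrak{lie}}
\def\tder{\mathfrak{tder}}
\def\attr{\mathfrak{tr}}
\def\Ass{\operatorname{Ass}}
\def\TAut{\operatorname{TAut}}
\def\tr{\operatorname{tr}}
\def\ad{\operatorname{ad}}
\def\ld{\operatorname{ld}}
\def\divop{\operatorname{div}}
\def\proj{\operatorname{proj}}
\def\wTFo{{\mathit w\!T\!F^o}}
\def\aft{{\overrightarrow{4T}}}
\newcommand{\summary}[1]{\begin{quote}\small{\bf Section Summary. }#1\end{quote}}

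\begin{document}

\title[w-Tangled Foams and an Infinite Product]{w-Tangled Foams and an Infinite
Product: From Gauss to Kashiwara and Vergne}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bar-Natan and Dancso proved that w-tangled foams have a group-like homomorphic
expansion, and that such expansions amount to solutions of the Kashiwara-Vergne
(KV) problem. We give a short proof of both statements, including the
solvability of the KV problem over $\bbQ$. The first KV equation comes from the
monodromy of one ordinary differential equation. The second concerns a
determinant, which we evaluate using a hypergeometric series whose coefficients
are products. There are no pentagons, hexagons, configuration space integrals or
cohomology computations.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Hopes}
The Kashiwara-Vergne problem is stated with two non-commuting letters, and one
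may hope to solve it without ever introducing a third. This note does so, and
uses the solution to give a self-contained proof of the main theorem of Bar-Natan
and Dancso \cite[Sections 6.3--6.4]{WKO}. The terms are defined in
Sections~\ref{subsec:AT}, \ref{subsec:foams} and~\ref{subsec:proj}.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Group-like homomorphic expansions $Z\colon\wTFo\to\calA$ are in bijection
with pairs $(F,\alpha)$, where $F$ solves the generalized KV problem and $\alpha$
is an arbitrary linear combination of the two short arrows on two strands.
\item Such expansions exist over $\bbQ$.
\end{enumerate}
\end{theorem}

\subsection{Stories}
In \cite{WKO}, part (2) is deduced from the KV theorem, and that is where the
difficulty lies. The conjecture of Kashiwara and Vergne \cite{KV} was first
proven by Alekseev and Meinrenken \cite{AM}, using Kontsevich's deformation
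quantization. Alekseev and Torossian \cite{AT} reproved it from the existence of
Drinfel'd associators \cite{Dr} and an obstruction argument. Alekseev, Enriquez
and Torossian \cite{AET} then found an explicit solution for every associator.
They control its Jacobian through a pentagon identity, proven with parenthesized
braids, followed by a cohomology computation. Another route combines the analytic
proof of Goldman-Turaev formality by Alekseev and Naef \cite{AN} with the theorem
of Alekseev, Kawazumi, Kuno and Naef \cite{AKKN} that formality implies KV up to
conjugation.

The closest of these to our proof is \cite{AET}. Up to conventions, our
automorphism is the one they attach to the KZ associator, and the value of its
Jacobian is also theirs. What we contribute is a direct computation of that
value, which replaces all of the theory just listed by a two-term recursion and
Euler's product for the sine.

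Part (1) becomes shorter too. We let arrow diagrams act as differential
operators, and one explicit family of matrices shows that this action is as
faithful as we need. This replaces the diagrammatic PBW theorem, the
combinatorial identification of brackets and divergences, and the analysis of the
Yang-Baxter equation in \cite{WKO}.

\subsection{Plans}
Section~\ref{sec:KV} solves the KV problem and can be read on its own.
Section~\ref{sec:arrows} treats arrow diagrams, and Section~\ref{sec:foams}
proves Theorem~\ref{thm:main}. Some odds and ends and a glossary follow. All
graded spaces are completed, and the ground field is $\bbQ$ unless stated
otherwise.

\subsection{Acknowledgement}
Several ideas are borrowed. The relation between traces of derivations and
log-determinants of Fox Jacobians is known from the theory of Johnson
homomorphisms \cite{MS,NSS}. That determinants of periods are products of Gamma
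functions, with difference equations as the reason, is a theme of Varchenko,
Loeser and Sabbah \cite{LS}, and Saito and Terasoma \cite{ST}. The limit in
Section~\ref{subsec:product} is a form of the comparison between the two
regularizations of multiple zeta values \cite{IKZ}; for links between those
values and KV see \cite{Sch,KM}. The linear equations in
Section~\ref{subsec:rational} are from \cite{KV,AT}, and real parts were taken in
\cite{AET}. Lemma~\ref{lem:rise} follows \cite{BN,WKO}. The action of diagrams by
operators is a version of the Lie algebraic weight systems of \cite{WKO}, and the
reading of the vertex as a unitary operator appears in Bar-Natan's lectures. The
three equations of Proposition~\ref{prop:three} are those of \cite{WKO}.

\section{The Kashiwara-Vergne Problem}\label{sec:KV}

\summary{In~\ref{subsec:AT} we state the problem and write the Jacobian as a
log-determinant. In~\ref{subsec:monodromy} monodromy solves the first equation.
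In~\ref{subsec:product} we evaluate the log-determinant of a single entry of the
Jacobian matrix, and in~\ref{subsec:second} we see that this suffices for the
second equation. In~\ref{subsec:rational} we descend from $\bbC$ to $\bbQ$.}

\subsection{The Alekseev-Torossian Spaces}\label{subsec:AT}
We recall the definitions of \cite{AT}. Let $\lie_n\subset\Ass_n$ be the free Lie
and associative algebras on $x_1,\dots,x_n$. Let $\attr^s_n$ be the space of
cyclic words of length at least $2$, and let $\tr\colon\Ass_n\to\attr^s_n$ be the
projection, which discards degrees $0$ and $1$. Every $u\in\Ass_n$ is uniquely
$u_0+\sum_i(\partial_iu)x_i$, with $u_0$ a scalar.

The Lie algebra $\tder_n$ consists of the derivations with $Dx_i=[x_i,\ell_i]$
for some $\ell_i\in\lie_n$. Each $\ell_i$ is determined up to a multiple of
$x_i$. The group $\TAut_n=\exp\tder_n$ consists of the automorphisms that
conjugate each $x_i$ by an element of $\exp\lie_n$. Set
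$\divop D=\sum_i\tr(x_i\partial_i\ell_i)$. The Jacobian
$j\colon\TAut_n\to\attr^s_n$ is characterized by
\[ j(FG)=j(F)+Fj(G),\qquad \tfrac{d}{dt}\big|_{t=0}\,j(e^{tD})=\divop D. \]
These conditions determine $j$ because they imply
$\frac{d}{dt}j(e^{tD})=e^{tD}\divop D$.

When $n=2$ we call the generators $x,y$. Put $s=x+y$ and $\beta=\log e^xe^y$. For
a power series $f$ with no terms of degree below $2$, put
$\tilde\delta f=\tr(f(x)+f(y)-f(\beta))$. The {\em generalized KV problem} asks
for $F\in\TAut_2$ such that, for some $f$,
\begin{equation}\label{eq:KV}
  F(s)=\beta,\qquad j(F)=\tilde\delta f.
\end{equation}
The series $f$ is determined by $F$, since $\tr(x^m+y^m-s^m)\neq0$ for $m\geq2$.

\begin{theorem}\label{thm:KV}
Equations~\eqref{eq:KV} have a solution over $\bbQ$ with
$f(t)=\frac12\log\frac{\sinh(t/2)}{t/2}$.
\end{theorem}

For a square matrix $M$ over $\Ass_n$ whose constant term is the identity, define
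the {\em log-determinant} $\ld M=\sum_i\tr(\log M)_{ii}$. By the BCH formula,
$\log MN-\log M-\log N$ is a sum of commutators, so
\[ \ld MN=\ld M+\ld N. \]
Moreover $\ld$ is invariant under conjugation, is the sum of the $\ld M_{ii}$
when $M$ is triangular, and vanishes on $\exp\lie_n$.

\begin{lemma}\label{lem:j}
$j(F)=\ld M_F$, where $(M_F)_{ik}=\partial_k(Fx_i)$.
\end{lemma}

\begin{proof}
Applying $F$ to $Gx_i=\sum_k(M_G)_{ik}x_k$ gives $M_{FG}=F(M_G)M_F$, so $\ld M_F$
satisfies the first condition on $j$. The derivative of $\ld M_{e^{tD}}$ at $t=0$
is $\sum_i\tr\partial_i[x_i,\ell_i]=\sum_i\tr(x_i\partial_i\ell_i-\ell_i)=\divop D$.
\end{proof}

\subsection{The First Equation}\label{subsec:monodromy}
Work over $\bbC$ and put $\tau=2\pi i$. Limits, estimates and holomorphy are
understood coefficient by coefficient. Consider the $\Ass_2$-valued equation
\begin{equation}\label{eq:ODE}
  z(1-z)\,G'(z)=(s-zy)\,G(z).
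\end{equation}
In the coordinates $t=z$, $1-z$, $1/z$ at the points $0,1,\infty$, it reads
$dG/dt=(\kappa/t+H(t))G$, with $\kappa=s,-x,-y$ respectively, and with $H$ linear
in $x,y$ and holomorphic for $|t|<1$. In each case there is a unique solution
$K(t)t^\kappa$ with $K$ holomorphic for $|t|<1$ and $K(0)=1$, since
$K'=[\kappa,K]/t+HK$ determines $K$ degree by degree. These solutions take values
in $\exp\lie_2$: apply the same uniqueness to $\Delta G$ and $G\otimes G$, where
$\Delta$ is the coproduct for which $x,y$ are primitive.

Take principal branches, continue the three solutions over the upper half-plane,
and call them $G_0,G_1,G_\infty$. Then $G_0=G_1\Phi=G_\infty\Psi$ for constants
$\Phi,\Psi\in\exp\lie_2$. Define $\mu\in\TAut_2$ by
\[ \mu x=X:=\Phi^{-1}x\Phi,\qquad \mu y=Y:=\Psi^{-1}y\Psi. \]
Continuation along the simple positive loops from the upper half-plane around
$0$, $1$, $\infty$ turns $G_0$ into $G_0e^{\tau s}$, $G_0e^{-\tau X}$,
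$G_0e^{-\tau Y}$. The three loops, traversed in this order, form a contractible
loop. Hence $e^{-\tau Y}e^{-\tau X}e^{\tau s}=1$, that is,
\begin{equation}\label{eq:monodromy}
  e^{\tau X}e^{\tau Y}=e^{\tau s}.
\end{equation}

\subsection{An Infinite Product}\label{subsec:product}
Let $\partial=\partial_x-\partial_y$, so that $u=u_0+(\partial u)x+(\partial_yu)s$.
We have $\partial s=0$, $\partial y=-1$, and
$\partial(uv)=u\,\partial v+(\partial u)v_0$. Set
\[ \gamma(t)=\sum_{k\geq1}\left(\frac tk-\log\Big(1+\frac tk\Big)\right)
  =\sum_{m\geq2}\frac{\zeta(m)}{m}(-t)^m. \]
Up to a linear term this is $\log\Gamma(1+t)$. Here is the heart of the proof.

\begin{proposition}\label{prop:product}
$\ld\partial X=\tr\big(\gamma(x)-\gamma(-y)+\gamma(-s)\big)$.
\end{proposition}

\begin{proof}
Put $g=\partial G_0$. We compute the limit of $(1-z)^{1+x}g'(z)$ as $z\to1^-$ in
two ways.

{\bf Near $z=1$.} By~\eqref{eq:ODE} and $G_0=G_1\Phi$,
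\[ (1-z)G_0'=\big(x+O(1-z)\big)(1-z)^{-x}\Phi. \]
The coefficients of $(1-z)^{\pm x}$ are polynomials in $\log(1-z)$, so
$(1-z)^{1+x}G_0'\to x\Phi=\Phi X$. Neither $G_0'$ nor $X$ has a term of degree
$0$. Applying $\partial$ therefore gives
\begin{equation}\label{eq:limit}
  (1-z)^{1+x}g'(z)\longrightarrow\Phi\,\partial X.
\end{equation}

{\bf Near $z=0$.} As $\partial(z^s)=0$, the function $g=\partial K$ is
holomorphic in the unit disk and vanishes at $0$. Applying $\partial$
to~\eqref{eq:ODE} gives $z(1-z)g'=(s-zy)g+z$. Write
$g=\sum_{n\geq1}p_nz^n/n$ and compare coefficients:
\begin{equation}\label{eq:recursion}
  p_1=(1-s)^{-1},\qquad
  p_{n+1}=\Big(1-\frac{s}{n+1}\Big)^{-1}\Big(1-\frac yn\Big)p_n.
\end{equation}
We compare this hypergeometric series with the binomial series
\[ (1-z)^{-1-x}=\sum_{n\geq1}q_nz^{n-1},\qquad
   q_n=\prod_{k<n}\Big(1+\frac xk\Big). \]
The quotients $B_n=q_n^{-1}p_n$ satisfy
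\[ B_{n+1}=q_n^{-1}\left[\Big(1+\frac xn\Big)^{-1}
  \Big(1-\frac s{n+1}\Big)^{-1}\Big(1-\frac yn\Big)\right]q_n\,B_n. \]
The bracket is $1+O(n^{-2})$, because $s=x+y$. Write $\tilde O$ for a bound up to
powers of $\log n$. Then $q_n^{\pm1}=\tilde O(1)$, so
$B_{n+1}=(1+\tilde O(n^{-2}))B_n$. By induction on the degree, $B_n$ has a limit
$B$, and $B_n=B+\tilde O(n^{-1})$. Hence $p_n-q_nB=O(n^{-1/2})$, and
\[ g'(z)-(1-z)^{-1-x}B=\sum_n(p_n-q_nB)z^{n-1}=O\big((1-z)^{-1/2}\big). \]
So the limit in~\eqref{eq:limit} is also equal to $B$.

Thus $\Phi\,\partial X=B$. Since $\ld\Phi=0$ and $\ld$ turns products into sums,
\eqref{eq:recursion} gives
\[ \ld\partial X=\lim_n\ld B_n
  =\sum_{k\geq1}\left(-\ld\Big(1+\frac xk\Big)+\ld\Big(1-\frac yk\Big)
  -\ld\Big(1-\frac sk\Big)\right). \]
This is the claimed formula, as $\tr$ discards linear terms.
\end{proof}

\subsection{The Second Equation}\label{subsec:second}
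Let $\eta(t)=(e^{\tau t}-1)/(\tau t)$. Subtracting $1$ from both sides
of~\eqref{eq:monodromy} gives $\eta(X)X+e^{\tau X}\eta(Y)Y=\eta(s)s$. With
$T=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, it follows that
\[ \begin{pmatrix}1&0\\ \eta(X)&e^{\tau X}\eta(Y)\end{pmatrix}T^{-1}
  \cdot TM_\mu T^{-1}
  =\begin{pmatrix}\partial X&\partial_yX\\0&\eta(s)\end{pmatrix}. \]
Indeed, both sides take the column $(x,s)$ to the column $(X,\eta(s)s)$, and this
determines a matrix, since $x,s$ are free generators. Take $\ld$. Using
Lemma~\ref{lem:j} and the fact that $Y$ is conjugate to $y$, we get
\[ \ld\eta(y)+j(\mu)=\ld\partial X+\ld\eta(s). \]
By Euler's product for the sine,
$\log\eta(t)=\pi it+\log\frac{\sin\pi t}{\pi t}=\pi it-\gamma(t)-\gamma(-t)$.
Proposition~\ref{prop:product} now yields
\begin{equation}\label{eq:jmu}
  j(\mu)=\tr\big(\gamma(x)+\gamma(y)-\gamma(s)\big).
\end{equation}

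Let $\sigma$ divide $x$ and $y$ by $\tau$, and set $F=\sigma\mu^{-1}\sigma^{-1}$
and $f(t)=-\gamma(t/\tau)$. Then \eqref{eq:monodromy} says that $F^{-1}\beta=s$,
and \eqref{eq:jmu} says that $j(F^{-1})=-\tr(f(x)+f(y)-f(s))$. Hence
$j(F)=-Fj(F^{-1})=\tilde\delta f$, and $F$ solves~\eqref{eq:KV} over $\bbC$.

\subsection{Rational Solutions}\label{subsec:rational}
Let $E$ be the Euler operator, which multiplies each term by its degree. To
$F\in\TAut_2$ attach $D=E-FEF^{-1}\in\tder_2$. If $F=e^u$, the degree $m$ part of
$D$ is $mu_m$ plus brackets of lower terms of $u$. So $F\mapsto D$ is a
bijection, over $\bbQ$ as well as over $\bbC$.

The equation $F(s)=\beta$ says that $F^{-1}\beta$ is homogeneous of degree $1$,
that is, $(E-D)\beta=\beta$. When it holds,
$(E-D)\tilde\delta f=\tilde\delta(Ef)$, because $D$ kills $\tr f(x)$ and
$\tr f(y)$. Next let $F_t=t^EFt^{-E}$. The derivative of $F_tF^{-1}$ at $t=1$ is
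$D$, so differentiating
\[ t^Ej(F)=j(F_t)=j(F_tF^{-1})+F_tF^{-1}j(F) \]
gives $(E-D)j(F)=\divop D$. Since $D$ raises degrees, $E-D$ is injective on
$\attr^s_2$. Therefore \eqref{eq:KV} is equivalent to
\begin{equation}\label{eq:linear}
  D\beta=E\beta-\beta,\qquad\divop D=\tilde\delta(Ef).
\end{equation}

These are affine-linear equations for $(D,f)$, with rational coefficients. Choose
a $\bbQ$-linear map $\bbC\to\bbQ$ that fixes $1$ and kills $i\bbR$, and apply it
to the coefficients of our complex solution. The result is a rational solution.
The odd part of $-\gamma(t/\tau)$ has imaginary coefficients and disappears. The
even part is $\frac12\log\frac{\sinh(t/2)}{t/2}$, which is rational and stays.
This proves Theorem~\ref{thm:KV}.\qed

\section{Arrow Diagrams}\label{sec:arrows}

\summary{In~\ref{subsec:Jacobi} we show that trees and wheels span the connected
diagrams. In~\ref{subsec:Lie} they act as vector fields and functions. This
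identifies them with the spaces of Section~\ref{subsec:AT}, and identifies the
adjoint with the transpose of an operator.}

\subsection{Jacobi Diagrams, Trees and Wheels}\label{subsec:Jacobi}
An arrow diagram on $n$ upward strands is a finite set of arrows with distinct
ends on the strands. Its degree is the number of arrows. The product $PQ$ is $P$
followed by $Q$ along the strands, and $a_{ij}$ is an arrow with its tail on
strand $i$ and its head on strand $j$. The algebra $\calA(\uparrow_n)$ is spanned
by arrow diagrams modulo
\[ \text{TC: }[a_{ij},a_{ik}]=0,\qquad \aft\text{: }[a_{ij}+a_{ik},a_{jk}]=0, \]
where $i,j,k$ stand for any three disjoint pieces of the strands, and modulo RI:
a {\em short arrow}, one whose ends are adjacent, may be reversed.

For $P\in\calA(\uparrow_n)$ and a further strand $0$ we have {\em head
invariance},
\begin{equation}\label{eq:head}
  [a_{01}+\dots+a_{0n},P]=0.
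\end{equation}
Indeed, as the head moves up the strands, the terms picked up at the two ends of
each arrow of $P$ cancel by $\aft$.

A {\em Jacobi diagram} may also have internal vertices, each with two incoming
edges $e_1,e_2$ and one outgoing edge $e_3$. If $e_i$ runs to a strand, we may
{\em resolve} the vertex along it. This deletes $e_i$ and the vertex, and places
the two loose ends on the strand at that spot, as the commutator
$e_{i+1}e_{i+2}-e_{i+2}e_{i+1}$ (indices mod $3$). This is the STU rule. A
component with $m$ vertices has $m$ more tails than heads on the strands, so it
does meet them. Hence repeated resolution turns any Jacobi diagram into an
element of $\calA(\uparrow_n)$.

Since each vertex has one outgoing edge, a connected diagram is either a tree
flowing to a single head, or has no head and exactly one cycle. A {\em wheel} is
a cycle all of whose spokes run directly to the strands.

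\begin{lemma}\label{lem:rise}
The resolution of a Jacobi diagram is independent of all choices. It satisfies
antisymmetry (AS) and the Jacobi identity (IHX) at internal vertices, and is
unchanged when two adjacent tails are swapped. Wheels with one spoke vanish.
\end{lemma}

\begin{proof}
Use induction on the number of vertices. Resolutions at different vertices
commute, so all first steps are equivalent if at least two vertices touch the
strands. Suppose only one vertex $v$ does. If it touches them along one edge,
there is no choice. If along three, the resolutions are $[a_{ik},a_{jk}]$,
$[a_{ji},a_{ik}]$ and $[a_{jk},a_{ij}]$, which agree by $\aft$. If along two, the
other $m$ vertices have $2m$ incoming and $m$ outgoing ends, all but one paired
among themselves. So $m=1$, and $v$ feeds a vertex with a loop. Either resolution
of $v$ leaves a one-spoke wheel. Such a wheel resolves to a difference of
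opposite short arrows, which is $0$ by RI.

AS is built into the rule. For IHX, resolve other vertices until one of the four
outer edges of the relation reaches a strand. Resolving from that edge gives the
Jacobi identity for commutators. By AS and IHX, a component with a cycle is a
combination of wheels.

Finally, take two adjacent tails. A tree can be resolved from its head without
touching its tails, and a wheel becomes a tree when resolved along any one spoke.
So we can reduce to TC, unless some wheel has no spokes other than our two tails.
That wheel either has one spoke and vanishes, or has two and is symmetric in
them.
\end{proof}

Let $\calP_n\subset\calA(\uparrow_n)$ be the span of the connected diagrams.
Swapping adjacent ends of two components either costs nothing or costs a diagram
in which they are joined, so $\calP_n$ is a Lie algebra. Elements of the group
$\exp\calP_n$ are called {\em group-like}.

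Label each tail on strand $i$ by $x_i$. A cyclic word then defines a wheel. An
element $\ell\in\lie_n$ and an index $i$ define a tree, whose head we place on
strand $i$ {\em after} all of its tails. Moving the head of a tree past one of
its own tails costs wheels. Hence we have a linear surjection
\begin{equation}\label{eq:span}
  \attr^s_n\oplus\lie_n^{\oplus n}=\attr^s_n\oplus\tder_n\oplus\fraka_n
  \longrightarrow\calP_n.
\end{equation}
Here $\fraka_n$ is spanned by the $n$ short arrows, and $D\in\tder_n$ is
identified with the tuple $(\ell_i)$ in which $\ell_i$ has no $x_i$ term.

We need two operations. {\em Doubling} a strand replaces each end on it by the
sum of two ends, one on each copy. It respects TC, $\aft$ and RI, and commutes
with resolution. We write $P^{(12)}$ or $P^{3(12)}$ when the copies are strands
$1$ and $2$. The {\em adjoint} $*$ reverses all strands and multiplies by
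$(-1)^{\deg}$. It is an anti-automorphism. It takes a Jacobi diagram to plus or
minus its reverse, and so preserves $\calP_n$.

\subsection{The Relation with Lie Algebras}\label{subsec:Lie}
Let $\frakg$ be a finite dimensional Lie algebra with basis $(v_m)$ and with
$\tr_\frakg\ad v=0$ for all $v$. Arrow diagrams act on formal power series on
$\frakg^n$ as follows. Give each arrow an index $m$, to be summed over. A tail on
strand $i$ multiplies by the coordinate $x_i^m$. A head on strand $i$ is the
vector field $L_m$ with $L_mx_i=[x_i,v_m]$, acting on the $i$th variable only.
Operators are written from left to right in their order along each strand.

TC is clear, and RI holds because $\sum_m[L_m,x^m]=\tr_\frakg\ad x=0$. The
identities
\[ [L_m,L_k]=L_{[v_m,v_k]},\qquad [x^k,L_m]=[v_m,x]^k \]
say that resolving a vertex along any of its three edges inserts the bracket of
$\frakg$. This proves $\aft$, so the action is well defined. It also shows that
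\begin{itemize}
\item $b\in\attr^s_n$ acts as multiplication by
  $\tr_\frakg b(\ad x_1,\dots,\ad x_n)$;
\item $D\in\tder_n$ acts as the vector field $x_i\mapsto[x_i,\ell_i]$;
\item $\fraka_n$ acts as $0$.
\end{itemize}

\begin{proposition}\label{prop:dictionary}
As $\frakg$ varies, the actions of $b+D$ on $1$ and on $x_i$ determine $b$ and
$\ell_i$. The map~\eqref{eq:span} is an isomorphism of Lie algebras
$(\attr^s_n\rtimes\tder_n)\oplus\fraka_n\cong\calP_n$, with $\fraka_n$ central.
Moreover $\alpha^*=-\alpha$ for $\alpha\in\fraka_n$, $b^*=b$, and
\begin{equation}\label{eq:adjoint}
  e^D(e^D)^*=e^{-j(e^D)}.
\end{equation}
\end{proposition}

\begin{proof}
Given a word $w$ of length $N\geq2$, let $x_i$ be the sum of the $N\times N$
matrix units $E_{k,k+1}$ (indices mod $N$) over the positions $k$ at which $w$
has the letter $x_i$. These matrices are traceless. Among words of length $N$,
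only $w$ has a nonzero $(1,1)$ entry, and only the rotations of $w$ have nonzero
trace. So traceless matrices detect homogeneous polynomials of degree at least
$2$, and their traces detect cyclic words.

The difference between the functions that $b$ defines for
$\frakg=\mathfrak{sl}_N\ltimes\bbQ^N$ and for $\frakg=\mathfrak{sl}_N$, at
$x_i\in\mathfrak{sl}_N$, is the matrix trace of $b$. So $b$ is determined. Then
$\frakg=\mathfrak{sl}_N$ determines $[x_i,\ell_i]$, and hence $\ell_i$. The short
arrows are independent, as RI is the only relation in degree $1$.
Thus~\eqref{eq:span} is injective, and in degrees at least $2$ identities in
$\calP_n$ can be checked on operators. This gives the brackets.

The fields $L_m$ are divergence-free, so $*$ acts as the formal transpose of
differential operators. This gives $b^*=b$, while $\alpha^*=-\alpha$ is RI. The
derivative of a Lie polynomial $\ell$ with respect to $x_i$ is the operator
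$(\partial_i\ell)(\ad x_1,\dots,\ad x_n)$, by induction from
$\partial_i[\ell,\ell']=\ell\partial_i\ell'-\ell'\partial_i\ell$. So the
divergence of the vector field $D$ is the function defined by
$\sum_i\tr\partial_i[x_i,\ell_i]=\divop D$. Therefore $D+D^*=-\divop D$, and
\[ \tfrac d{dt}\big(e^{tD}e^{tD^*}\big)
  =-\big(e^{tD}\divop D\big)\,e^{tD}e^{tD^*}. \]
Since $\frac d{dt}j(e^{tD})=e^{tD}\divop D$, this integrates
to~\eqref{eq:adjoint}.
\end{proof}

In particular, each group-like element is uniquely of the form $e^be^De^\alpha$.

\section{w-Tangled Foams}\label{sec:foams}

\summary{In~\ref{subsec:foams} and~\ref{subsec:proj} we recall foams and their
expansions. In~\ref{subsec:three} we reduce an expansion to three equations, and
in~\ref{subsec:equivalence} we read these as the KV equations.}

\subsection{The Circuit Algebra of Foams}\label{subsec:foams}
A foam diagram is made by wiring together crossings, caps (univalent ends) and
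trivalent vertices. The wiring need not be planar, and the edges are oriented
arbitrarily. A vertex has a {\em stem} and two {\em branches}, numbered $1$ and
$2$, and comes in two mirror forms. When all edges point up, the {\em positive}
vertex merges branch $1$ (left) and branch $2$ (right) into the stem above them.
The {\em negative} vertex splits the stem into branches $1$ (left) and $2$
(right) above it.

\begin{definition}
$\wTFo$ is the set of foam diagrams modulo the following moves, in all
orientations: R2 and R3; R$1^s$, which identifies the two kinks of a given sign;
OC, which commutes consecutive overcrossings along a strand; R4, which slides a
strand over or under a vertex, from the stem to the two branches; and CP, which
pulls a cap out from under a strand. Its operations are:
\begin{itemize}
\item wiring foams together;
\item the reversal $S_e$ of an edge, and the deletion $d_e$ of a strand that meets
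no vertex;
\item the unzip $u_e$ of a common stem $e$ of a positive and a negative vertex,
oriented coherently with the branches, which doubles $e$ and joins branches of
equal number;
\item the disk unzip, which likewise doubles the capped stem of a positive vertex;
\item the adjoint $*$ of a foam without caps, which reflects the diagram, keeping
over and under, and reverses all edges.
\end{itemize}
\end{definition}

\begin{comment}
In \cite{WKO} adjoints are taken one edge at a time. That operation is not
compatible with R4, and the authors' corrigendum \cite{WKO2} replaces it by the
global adjoint, as we do. One may also allow adjoints of capped foams and disk
unzips at negative vertices. The expansion we construct respects these too
(Section~\ref{subsec:even}).
\end{comment}

\subsection{The Projectivization}\label{subsec:proj}
The {\em skeleton} of a foam is obtained by making all crossings virtual, that
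is, mere wiring. Let $\calA$ be spanned by arrow diagrams on skeleta, modulo TC,
$\aft$, RI and two more relations. VI says that an arrow end on a stem, next to
the vertex, is the sum of that end on the two branches (with signs if the
orientations disagree). CP says that a head next to a cap is $0$. On $\calA$,
$S_e$ reverses $e$ with a sign for each end on it, $d_e$ kills diagrams with an
end on $e$, unzips are doublings, and $*$ is as before and also exchanges the two
forms of vertices.

Pushing all ends off the stem, by doubling it, identifies diagrams on a vertex
with diagrams on its two branches. We do this without comment.

\begin{definition}
A {\em group-like homomorphic expansion} is a skeleton-preserving map
$Z\colon\wTFo\to\calA$ that commutes with all operations, whose values $R$, $V$,
$C$ on the upward positive crossing, positive vertex and cap are group-like, and
for which $R=1+a_{12}+(\text{higher degrees})$. Here strand $1$ is the over
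strand.
\end{definition}

The last condition is universality. To see this, filter combinations of foams by
the number of semi-virtual crossings (a crossing minus a virtual crossing), and
let $\proj\wTFo$ be the associated graded. The lowest order terms of OC, R3,
R$1^s$, R4 and CP give TC, $\aft$, RI, VI and CP. So replacing arrows by positive
semi-virtual crossings defines $\pi\colon\calA\to\proj\wTFo$, which is onto by R2.
As $Z$ respects wiring, the condition on $R$ says that
$(\operatorname{gr}Z)\circ\pi$ is the identity. Hence if $Z$ exists, $\pi$ is an
isomorphism and $Z$ is a universal finite type invariant.

Trees have their heads last, so a cap at the top of their head's strand kills
them. Hence $C=e^c$, with $c\in\attr^s_1$. In the action of
Section~\ref{subsec:Lie}, capping the top of strand $i$ corresponds to applying
operators only to functions independent of $x_i$. In particular $C$ determines
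$c$.

\subsection{The Homomorphic Expansion}\label{subsec:three}

\begin{proposition}\label{prop:three}
Every group-like homomorphic expansion has $R=e^{a_{12}}$. The map
$Z\mapsto(V,C)$ is a bijection from such expansions to the group-like solutions
of
\begin{align}
  V^{12}e^{a_{13}+a_{23}}&=e^{a_{23}}e^{a_{13}}V^{12}, \label{eq:R4}\\
  VV^*&=1, \label{eq:U}\\
  VC^{(12)}&=C^1C^2\quad\text{on two strands capped at the top.} \label{eq:cap}
\end{align}
\end{proposition}

\begin{proof}
Let $Z$ be given, and suppose $\log R-a_{12}$ has a nonzero lowest term
$\rho=b+(\ell_1,\ell_2)$, of degree $k\geq2$. The move CP says that $RC^2=C^2$
when strand $2$ is capped. Now $C^2$ acts as an invertible function of $x_2$ that
commutes with $\calP_2$. So $R$ fixes every function of $x_1$ alone. So does
$e^{a_{12}}$, and hence $\rho$ kills such functions. By
Proposition~\ref{prop:dictionary}, $b=0$ and $\ell_1=0$.

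The move R4 for a strand passing over the vertex reads
\begin{equation}\label{eq:easyR4}
  V^{12}R^{3(12)}=R^{31}R^{32}V^{12}.
\end{equation}
By~\eqref{eq:head} and TC, this also holds with $e^{a_{12}}$ in place of $R$,
whatever $V$ is. Subtracting and looking at degree $k$ gives
$\rho^{3(12)}=\rho^{31}+\rho^{32}$. The trees with head on strand $1$ give
$\ell_2(x_3,x_1+x_2)=\ell_2(x_3,x_1)$. Setting $x_1=0$, we find
$\ell_2(x_3,x_2)=\ell_2(x_3,0)=0$. So $\rho=0$, a contradiction, and
$R=e^{a_{12}}$.

By R2 the negative crossing has value $e^{-a_{12}}$. By $*$ the negative vertex
has value $V^*$, and the $S_e$ give all other orientations. So $(V,C)$ determines
$Z$. Equation~\eqref{eq:R4} is R4 for a strand passing under the vertex.
Equation~\eqref{eq:U} comes from unzipping a positive vertex followed by a
negative one, and~\eqref{eq:cap} comes from the disk unzip of a capped positive
vertex.

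Conversely, given a solution $(V,C)$, assign these values to the generators. On
diagrams, the resulting $Z$ commutes with wiring, $S_e$, $d_e$ and $*$. So it
suffices to check each move in one orientation and, apart from CP, in one mirror
form.
\begin{itemize}
\item R2 is clear, and OC follows from TC.
\item Both sides of R3 have value $e^{a_{12}+a_{13}+a_{23}}$, by TC and $\aft$.
\item The arrows of a kink can be nested by TC, and then slid out one at a time
by~\eqref{eq:head}. So a kink has value $e^{\pm\text{short arrow}}$, and R$1^s$
follows from RI.
\item The two R4 moves are~\eqref{eq:easyR4} and~\eqref{eq:R4}.
\item For CP, the heads of $e^{\pm a_{12}}$ pass $C$ by~\eqref{eq:head} and vanish
at the cap.
\end{itemize}
It remains to treat the unzips of an edge $e$. Using R4, slide the positive
vertex along $e$ until $e$ has no crossings. Then $u_eZ$ and $Zu_e$ differ only
near $e$, where they are the two sides of~\eqref{eq:U}, or of~\eqref{eq:cap} for
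a disk unzip.
\end{proof}

\subsection{The Equivalence with the KV Equations}\label{subsec:equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Name the letters of the two branches $x=x_2$ and $y=x_1$. Write
$V=e^be^De^\alpha$, $F=e^D$ and $C=e^c$. We translate the three equations using
Proposition~\ref{prop:dictionary}.

The trees with head on strand $3$ and tails on strands $1,2$ form a copy of
$\lie_2$, in which $x=a_{23}$ and $y=a_{13}$. They commute with $b$ and $\alpha$,
and conjugation by $e^D$ acts on them as $F$. So~\eqref{eq:R4} says that
$e^{F(s)}=e^xe^y$, that is, $F(s)=\beta$.

By~\eqref{eq:adjoint}, $VV^*=e^{2b-j(F)}$. So~\eqref{eq:U} says that $j(F)=2b$.

Finally, $VC^{(12)}=e^{b+F(c(s))}e^De^\alpha$, and the caps kill $D$ and $\alpha$.
So~\eqref{eq:cap} says that $b+F(c(s))=c(x)+c(y)$; necessity is seen by applying
both sides to the function $1$. Given $F(s)=\beta$, this is $b=\tilde\delta c$.

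Thus the three equations hold exactly when $F$ solves~\eqref{eq:KV} with some $f$,
and
\[ V=e^{j(F)/2}\,e^D\,e^\alpha,\qquad C=e^{f/2}. \]
As $F$ determines $f$, Proposition~\ref{prop:three} gives part (1). Part (2)
follows from Theorem~\ref{thm:KV}.
\end{proof}

\section{Odds and Ends}

\subsection{Even Caps}\label{subsec:even}
On a wheel with $k$ spokes, $*$ and $S_e$ differ by $(-1)^k$. The series $f$ of
Theorem~\ref{thm:KV} is even, so for our expansion $C^*=S_eC$. Hence $Z$ commutes
with $*$ on capped foams as well. A disk unzip at a negative vertex is the adjoint
of one at a positive vertex, so $Z$ commutes with it too.

\subsection{Signs and Scope}
The sign in~\eqref{eq:adjoint} is the one forced by the conventions of
Section~\ref{subsec:Lie}. As a result our $b$ and $c$ have signs opposite to those
printed in \cite[Section 6.4]{WKO}, which does not affect the theorem. We have not
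revisited the other results of \cite{WKO}, such as those on the Alexander
polynomial and on knotted trivalent graphs.

\section{Glossary of Notation}

{\small\noindent
\begin{tabular}{lll}
$\beta$, $s$, $\tilde\delta$ & $\log e^xe^y$, $x+y$, the twisted coboundary & \ref{subsec:AT}\\
$\gamma$, $\partial$ & $\log\Gamma(1+t)$ less its linear term, $\partial_x-\partial_y$ & \ref{subsec:product}\\
$\mu$, $X$, $Y$, $\tau$ & the monodromy automorphism, $\mu x$, $\mu y$, $2\pi i$ & \ref{subsec:monodromy}\\
$\calA$, $\calP_n$, $\fraka_n$ & arrow diagrams, connected diagrams, short arrows & \ref{subsec:Jacobi}, \ref{subsec:proj}\\
$\divop$, $j$, $\ld$ & divergence, Jacobian, log-determinant & \ref{subsec:AT}\\
$R$, $V$, $C$ & the values of the crossing, vertex and cap & \ref{subsec:proj}\\
$*$ & the adjoint & \ref{subsec:Jacobi}, \ref{subsec:foams}
\end{tabular}}

\end{document}
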